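\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\fA}{\mathfrak A}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Span}{Span}

\title[Real hypersurfaces of the complex quadric]{Real hypersurfaces of the complex quadric with constant principal curvatures, without the Hopf condition}
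\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the real hypersurfaces of the complex quadric $Q^m$ whose principal curvatures are constant and include a nonzero one of multiplicity at least $m/2+4$. They are not assumed to be Hopf or complete. All of them are open parts of homogeneous hypersurfaces, and for $m\geq15$ this property characterizes the homogeneous hypersurfaces. The same conclusion holds, for all multiplicities, if the unit normal is singular. In particular, it holds for all Hopf hypersurfaces with constant principal curvatures.
\end{abstract}

\maketitle

\section{Introduction}

The complex quadric $Q^m=SO_{m+2}/(SO_2SO_m)$, $m\geq3$, is a Hermitian symmetric space of rank two. A real hypersurface with unit normal $N$ is called \emph{Hopf} if its Reeb vector field $\xi=-JN$ is principal. Homogeneous hypersurfaces have constant principal curvatures, and it is a basic question to what extent the converse holds.

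In complex space forms this question has two levels. For Hopf hypersurfaces it was answered by Kimura \cite{Ki} and Berndt \cite{B}. Without the Hopf condition it is much harder. The classical results, due to Takagi \cite{T} in $\C P^m$ and to Berndt and D\'iaz-Ramos \cite{BD} in $\C H^m$, concern three distinct principal curvatures, and in $\C H^m$ non-Hopf examples do occur.

For $Q^m$, Li, Tamaru and Yao \cite{LTY} posed the problem of classifying the Hopf hypersurfaces with constant principal curvatures. They solved it when there are at most five distinct principal curvatures, and when $m\leq5$; see \cite{LTY2} for the noncompact dual. Their starting point is that the normal of such a hypersurface is a singular tangent vector. Once the Hopf condition is dropped this information is lost, and the isotropy type of $N$ may vary from point to point. We study this second level of the question.

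\medskip
\noindent{\bf Problem.} Is every real hypersurface of $Q^m$ with constant principal curvatures an open part of a homogeneous one?
\medskip

We know of no earlier result on it without the Hopf condition. Our main theorem answers it as soon as one principal curvature space fills slightly more than a quarter of the tangent space. The number of distinct principal curvatures is arbitrary.

\begin{theorem}\label{main}
Let $M$ be a connected real hypersurface of $Q^m$ $(m\geq3)$ with constant principal curvatures. Suppose that
\begin{enumerate}
\item[(a)] some nonzero principal curvature has multiplicity at least $\frac m2+4$; or
\item[(b)] $0$ is a principal curvature of multiplicity greater than $4\log_2m+23$.
\end{enumerate}
Then $M$ is Hopf, and it is congruent to an open part of
\begin{enumerate}
\item[(1)] a tube over a totally geodesic $Q^{m-1}$; or
\item[(2)] a tube over a totally geodesic $\C P^k$, where $m=2k$; or
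\item[(3)] a principal orbit of $Sp_kSp_1$, where $m=4k-2$; or
\item[(4)] a principal orbit of $Spin_9$, where $m=14$.
\end{enumerate}
\end{theorem}

By Kollross \cite{Ko} (see also \cite[Theorem 6.3.1]{BS}), these are all the homogeneous real hypersurfaces of $Q^m$. For $m\geq15$ each of them satisfies (a), so we obtain a local characterization.

\begin{corollary}\label{char}
For $m\geq15$, a connected real hypersurface of $Q^m$ is an open part of a homogeneous one if and only if its principal curvatures are constant and a nonzero one has multiplicity at least $\frac m2+4$.
\end{corollary}

We also obtain an analogue of Takagi's theorem.

\begin{corollary}\label{takagi}
Let $m\geq128$. A connected real hypersurface of $Q^m$ with constant principal curvatures, at most three of whose distinct values are nonzero, is an open part of a tube over a totally geodesic $Q^{m-1}$ or $\C P^{m/2}$.
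\end{corollary}

The main work is to show that (a) or (b) forces $N$ to be singular. The classification is then completed by the next theorem, which has no multiplicity hypothesis.

\begin{theorem}\label{sing}
Let $M$ be a connected real hypersurface of $Q^m$ $(m\geq3)$ with constant principal curvatures and singular unit normal. Then $M$ is Hopf, and it is congruent to an open part of one of the hypersurfaces {\rm(1)--(4)}.
\end{theorem}

\begin{corollary}\label{hopf}
Every connected Hopf hypersurface of $Q^m$ $(m\geq3)$ with constant principal curvatures is an open part of a homogeneous hypersurface.
\end{corollary}

\begin{remark}
Corollary \ref{hopf} solves the problem of \cite{LTY} in all dimensions. The Problem above is not solved here in full. What remains is the case of a non-singular normal in which both (a) and (b) fail.
\end{remark}

To treat (a), we lift $M$ to $\C^{m+2}$ and study the map $z\mapsto\lambda z+N$, where $\lambda$ is the given principal curvature. If $N$ is not singular, its fibres are round spheres. Differentiating along their mean curvature vector shows that certain quadratic forms on the fibres are multiples of the metric. A signature count then produces a second principal curvature, and the resulting system of differential equations is inconsistent. One degenerate case is excluded by extending $M$ to a complete hypersurface. Case (b) uses projective duality and, following an idea of Ferus \cite{F}, Adams' theorem on vector fields on spheres. For Theorem \ref{sing} we intersect $M$ with totally geodesic real spheres and recover a Hopf fibration of $\mathbb S^{m+1}$.

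Section 2 contains the basic formulas and the extension result, and Section 3 recalls the examples. Section 4 studies the maps $z\mapsto\lambda z+N$. Section 5 reduces Theorem \ref{main} to Theorem \ref{sing}. Section 6 proves Theorem \ref{sing} and the corollaries.

\section{Preliminaries}

\subsection{The complex quadric}
On $\C^{m+2}$ put $\la X,Y\ra=\operatorname{Re}\sum X_j\bar Y_j$ and $q(X,Y)=\sum X_jY_j$. For $a,c\in\C$ write $a\cdot c=\operatorname{Re}(a\bar c)$. Then
\[
\la c\bar X,Y\ra=c\cdot q(X,Y).
\]
The quadric is the quotient of the Stiefel manifold $\mathcal V=\{z:|z|=1,\ q(z,z)=0\}$ by the unit scalars. We identify $T_{[z]}Q^m$ with the horizontal space $(\C z\oplus\C\bar z)^\perp$. The complex structure $J$ is multiplication by $i$, and the almost product structures $A\in\fA$ are the maps $X\mapsto c\bar X$ with $|c|=1$. They form a parallel circle bundle, and the curvature tensor is
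\begin{equation}\label{curv}
\bar R(X,Y)=X\wedge Y+JX\wedge JY-2\la JX,Y\ra J+AX\wedge AY+JAX\wedge JAY,
\end{equation}
where $(X\wedge Y)Z=\la Y,Z\ra X-\la X,Z\ra Y$. A unit vector $X$ is \emph{$\fA$-principal} if $|q(X,X)|=1$, and \emph{$\fA$-isotropic} if $q(X,X)=0$. These are the \emph{singular} unit vectors.

\subsection{Real hypersurfaces of the complex quadric}
Let $M$ be a connected real hypersurface with unit normal $N$ and shape operator $S$. Put $\xi=-iN$ and $\eta=\la\xi,\cdot\ra$, and let $T_\lambda=\ker(\lambda-S)$. Let $\hat M\subset\mathcal V$ be the preimage of $M$, and let $\hat S$ be its shape operator for the horizontal lift of $N$. Then
\[
\hat S(iz)=\xi,\qquad \hat SX=SX+\eta(X)\,iz\quad(X\in TM).
\]
On $\hat M$ define
\[
\psi=q(N,N),\qquad f=|\psi|^2,\qquad \ell(X)=q(X,N).
\]
The normal space of $\hat M$ in $\C^{m+2}$ is spanned by the orthonormal vectors $z,\bar z,i\bar z,N$. If $D$ is the flat derivative and $^\top$ the tangential part, then for tangent fields $X,Y$ we have
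\begin{equation}\label{gw}
\begin{gathered}
D_XY=(D_XY)^\top-\la X,Y\ra z-q(X,Y)\bar z+\la\hat SX,Y\ra N,\\
D_XN=-\hat SX-\ell(X)\bar z,\qquad d\psi=-2\,\ell\circ\hat S.
\end{gathered}
\end{equation}
The adjoint of $\ell$ is $\ell^*a=a\bar N-(a\cdot\psi)N$. We put $\cQ=\{X\in TM:\eta(X)=0,\ \ell(X)=0\}$. Where $f<1$, this space has dimension $2m-4$ and is invariant under $i$ and under conjugation. Finally, $\bar R_N=\bar R(\cdot,N)N$.

\begin{theorem}[\cite{Loo}; see also {\cite[Section 2]{LTY}}]\label{loo}
Let $M$ be a real hypersurface of $Q^m$, $m\geq3$.
\begin{enumerate}
\item If $M$ is Hopf and $\la S\xi,\xi\ra$ is constant, then $N$ is singular.
\item If $N$ is singular everywhere, then $S$ vanishes on $TM\cap\ker\bar R_N$.
\item If $M$ is Hopf and $N$ is $\fA$-principal, then $M$ is an open part of a tube over a totally geodesic $Q^{m-1}$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{complete}
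A real hypersurface of $Q^m$ with constant principal curvatures is real analytic. It extends to a complete connected immersed hypersurface with the same principal curvatures.
\end{proposition}

\begin{proof}
Analyticity follows from the constancy of the mean curvature. Say that a tensor has \emph{order $j$} if, in adapted frames, its components are universal polynomials in those of $\bar R,S,\nabla S,\dots,\nabla^jS$. The coefficients may depend on the principal curvatures. By the Codazzi and Ricci identities, $\nabla^jS$ is totally symmetric up to terms of order $\max\{j-2,0\}$. Since $\tr S$ is constant, all its traces have that order.

Hence $|\nabla S|^2=-\la S,\Delta S\ra$ has order $0$. Inductively,
\[
2|\nabla^{j+1}S|^2=\Delta|\nabla^jS|^2-2\la\nabla^jS,\Delta\nabla^jS\ra
\]
has order $j$. So every $|\nabla^jS|$ is bounded in terms of the principal curvatures alone.

Let $p$ be the minimal polynomial of $S$, and let $g$ be its degree. Differentiating $p(S)=0$ shows that the components of $\nabla^gS$ with two arguments in the same $T_\lambda$ have order $g-1$. In a principal frame every component has two such arguments, so $\nabla^gS$ has order $g-1$.

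Consequently, along a geodesic of $M$, a parallel adapted frame and the components of $S,\dots,\nabla^{g-1}S$ satisfy a fixed analytic system of ordinary differential equations. The initial values lie in a fixed compact set. So there is $\varepsilon>0$, depending only on the principal curvatures, such that the exponential map of $M$ at any point extends to an analytic immersion of the $\varepsilon$-ball into $Q^m$. By analyticity the extension has the same principal curvatures. The maximal analytic continuation of $M$ is therefore complete.
\end{proof}

From now on $M$ has constant principal curvatures and is complete.

\section{Canonical examples}

\begin{example}\label{E1}
The principal orbits of $SO_{m+1}$ are the tubes over $Q^{m-1}$. They have two distinct nonzero principal curvatures, one of multiplicity $m-1$.
\end{example}

\begin{example}\label{E2}
Let $\R^{m+2}$ be $\C^{k+1}$, $\mathbb H^k$ or $\mathbb O^2$. For a unit vector $y$, let $\mathcal A_y$ be the linear span of the Hopf fibre through $y$. For orthonormal $x,y$, the squared length of the projection of $x$ to $\mathcal A_y$ depends only on $[x+iy]\in Q^m$.

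This function is invariant under $U_{k+1}$, $Sp_kSp_1$ or $Spin_9$, respectively. These groups are transitive on $\mathbb S^{m+1}$. The identity component of the stabilizer of $y$ is transitive on each component of the product of the unit spheres of $\mathcal A_y\cap y^\perp$ and $\mathcal A_y^\perp$. So the components of the regular level sets are the principal orbits.

These orbits are the hypersurfaces (2), (3) and (4) of Theorem \ref{main}. By \cite[Section 3]{LTY}, those in (2) are Hopf and have at most three distinct nonzero principal curvatures, one of multiplicity $m-2$. Those in (3) have five, one of multiplicity $m-4$.
\end{example}

\section{Focal maps and a Cartan type formula}

For a principal curvature $\lambda$ define
\[
\Phi=\Phi_\lambda=\lambda z+N:\hat M\to\C^{m+2}.
\]
Then $d\Phi(X)=(\lambda-\hat S)X-\ell(X)\bar z$ and $q(\Phi,\Phi)=\psi$. Put
\[
\cD=\cD_\lambda=\ker d\Phi=\ker(\lambda-\hat S)\cap\ker\ell,\qquad \cN=(\im d\Phi)^\perp,\qquad E=E_\lambda=T_\lambda\cap\cQ.
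\]
The space $E$ consists of the horizontal vectors of $\cD$. Hence $\dim E\geq\dim T_\lambda-3$ and $\dim\cD\leq\dim E+1$.

In this section we work on an open set where $0<f<1$ and all $\cD_\lambda$, $E_\lambda$ have constant rank. We call such a set \emph{regular}. There $\cD$ is integrable, and $\Phi$ and $\psi$ are constant along its leaves.

\subsection{General formulas}
The space $\cN$ contains $\cD$, $z$ and $N$, and $\dim\cN=\dim\cD+4$. For a section $\zeta$ of $\cN$, the symmetry of the Hessian of $\Phi$ gives
\begin{equation}\label{sym}
\la D_X\zeta,d\Phi(X')\ra=\la D_{X'}\zeta,d\Phi(X)\ra .
\end{equation}
In particular $D_X\zeta\in\cN$ for $X\in\cD$. So $\cN$ and $\im d\Phi$ are constant along the leaves.

\begin{lemma}\label{second}
Let $X,Y$ be sections of $\cD$, and put $\kappa=\la X,Y\ra$, $a=q(X,Y)$ and $W=(D_XY)^\top$. Then $D_XY=W-\kappa z-a\bar z+\lambda\kappa N$, and
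\begin{gather}
(\lambda-\hat S)W=-\ell^*a,\qquad \ell(W)=\lambda(a-\kappa\psi),\label{W1}\\
d\Phi(W)=-a\bar\Phi+(a\cdot\psi)N+\lambda\kappa\psi\bar z.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
The formula for $D_XY$ is \eqref{gw}. The first equation of \eqref{W1} says that $D_XY\in\cN$. The second is the derivative of $q(Y,\Phi)=0$ along $X$. Together they give \eqref{W2}.
\end{proof}

The next identity takes the place of the Cartan formulas of \cite{LTY}.

\begin{lemma}\label{cartan}
Let $\lambda\neq\mu$, and let $Y$, $Y'$ be unit sections of $E_\lambda$, $E_\mu$. Put $c=q(Y,Y)$ and $c'=q(Y',Y')$. At any point where $D_YY'\in E_\mu$,
\[
(\mu-\lambda)(1+\lambda\mu+2\,c\cdot c')+\psi\cdot(\lambda c'-\mu c)=0 .
\]
\end{lemma}

\begin{proof}
Put $n=D_YY$ and $n'=D_{Y'}Y'$. Since $E_\lambda\subset\im d\Phi_\mu$ and $E_\mu\subset\im d\Phi_\lambda$, we have $\la n',Y\ra=0$ and $\la D_YY',Y\ra=-\la Y',n\ra=0$ identically. The flatness of $D$ then gives
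\[
\la n,n'\ra=\la D_YY',D_{Y'}Y\ra-\la D_{[Y,Y']}Y',Y\ra .
\]
At the given point, \eqref{sym} shows that for every tangent vector $X$
\[
\la D_{Y'}Y,d\Phi_\lambda(X)\ra=(\mu-\lambda)\la D_XY',Y\ra=\la D_YY',d\Phi_\mu(X)\ra=0 .
\]
So both terms on the right vanish, and $\la n,n'\ra=0$.

Let $W,W'$ be the tangential parts of $n,n'$. Then $\la n,n'\ra=\la W,W'\ra+1+c\cdot c'+\lambda\mu$. By \eqref{W1},
\[
(\mu-\lambda)\la W,W'\ra=c\cdot\ell(W')-c'\cdot\ell(W)=\mu\,c\cdot(c'-\psi)-\lambda\,c'\cdot(c-\psi).
\]
The formula follows.
\end{proof}

\subsection{The leaves of a nonzero principal curvature}
In this subsection $\lambda\neq0$ and $\dim\cD\geq3$.

\begin{lemma}\label{sphere}
The leaves of $\cD$ are open parts of round spheres. Let $n$ be their mean curvature vector in $\C^{m+2}$, and let $L=\cD\oplus\R n$. There is a complex function $c$, constant along the leaves, such that $q=c\la\cdot,\cdot\ra$ on $L$.
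\end{lemma}

\begin{proof}
Take two triples $(W,\kappa,a)$ and $(W',\kappa',a')$ as in Lemma \ref{second}. The number $\la(\lambda-\hat S)W,W'\ra=-\lambda\,a\cdot(a'-\kappa'\psi)$ is symmetric in them, so $\kappa'\,a\cdot\psi=\kappa\,a'\cdot\psi$. Hence $\psi\cdot q=h\la\cdot,\cdot\ra$ on $\cD$ for a function $h$ with $|h|\leq|\psi|$. Define a symmetric operator on $\C^{m+2}$ by
\begin{equation}\label{b}
bX=\psi\bar X-hX .
\end{equation}
Then $b\cD\perp\cD$.

For sections $X,Y,Z$ of $\cD$, the expression $t(X,Y,Z)=\la D_XY,bZ\ra$ is tensorial and symmetric in $X,Y$. It satisfies $t(X,Y,Z)+t(X,Z,Y)=(Xh)\la Y,Z\ra$. Given $X$, we can choose $Y\neq0$ with $\la X,Y\ra=q(X,Y)=0$, since these are only two conditions. Then $D_XY\in\cD$ by \eqref{W2}, so $t(X,Y,Y)=0$ and $Xh=0$. Thus $t$ is also skew in $Y,Z$, and therefore $t=0$.

Suppose that $q|_{\cD}$ is not a multiple of the metric on some open set. Then the pairs $(\kappa,a)$ span the plane $\{a\cdot\psi=\kappa h\}$. By Lemma \ref{second}, the vectors $D_XY$ span two dimensions modulo $\cD\oplus\Span\{z,N\}$, so together with this space they span $\cN$. Since $t=0$, we get $b\cD\perp\cN$.

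A linear combination of the fields $D_XY$ with $(\kappa,a)=(0,i\psi)$ is a section $W-a\bar z$ of $\cN$ with $d\Phi(W)=-a\bar\Phi$. The latter is constant along the leaves, so $[W,Y]\in\cD$ for each section $Y$ of $\cD$. Hence $D_WY=[W,Y]+D_YW\in a\bar Y+\cN$. Also $W\psi=-2(1+\lambda^2)a$. Differentiating $\la bY,Y\ra=0$ along $W$ now gives
\[
2(1+\lambda^2+h)\;a\cdot q(Y,Y)=-(Wh)|Y|^2 .
\]
So $i\psi\cdot q$ is a multiple of the metric on $\cD$ as well, a contradiction.

Thus $q=c\la\cdot,\cdot\ra$ on $\cD$, and by \eqref{W2} the leaves are umbilical in $\C^{m+2}$. They are not flat, since they lie in the unit sphere. So they are spherical, and $L$ is constant along them. Any two tangent spaces of a leaf meet nontrivially, so $c$ is constant along it. Their union contains an open subset of $L$, which proves the last assertion.
\end{proof}

We keep the notation \eqref{b}, where now $h=\psi\cdot c$. Note that
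\begin{equation}\label{bb}
(b+h)^2=f,\qquad |bY|^2=(f-h^2)|Y|^2\quad(Y\in\cD).
\end{equation}
From now on put
\[
W=n^\top=n+z+c\bar z-\lambda N,\qquad \Theta=d\Phi(W)=-c\bar\Phi+hN+\lambda\psi\bar z .
\]
Since $0<f<1$, we have $\Theta\neq0$. From $\psi=q(\Phi,\Phi)$ we get
\begin{equation}\label{Wpsi}
W\psi=2(h+\lambda^2)\psi-2(1+\lambda^2)c .
\end{equation}
For a section $Y$ of $\cD$ we have $d\Phi([W,Y])=-D_Y\Theta=-\lambda\,bY$. So there is a unique tangent vector $Z_Y\perp\cD$ with
\[
d\Phi(Z_Y)=-\lambda\,bY .
\]
In particular $b\cD\subset\im d\Phi$. As $b$ and $\im d\Phi$ are constant along the leaves, also $bn\in\im d\Phi$.

\begin{lemma}\label{scalar}
There are functions $\sigma$ (complex) and $\tau$ (real) such that
\begin{gather}
q(Z_Y,Y)=\sigma|Y|^2\quad(Y\in\cD),\qquad Wc=2(1-|c|^2)c+2\sigma,\label{lev2}\\
\la bZ_Y,Z_Y\ra=\tau|Y|^2\quad(Y\in E).\label{lev3}
\end{gather}
\end{lemma}

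\begin{proof}
Since $D_Yn=-|n|^2Y$, we have $D_YW\in c\bar Y+\R Y$. Hence $D_WY\in c\bar Y+Z_Y+\cD$. As $W\neq0$, every vector of $\cD$ at a point $p$ extends to a section $Y$ of $\cD$ with
\[
D_WY=c\bar Y+Z_Y\quad\text{at }p.
\]
Differentiating $q(Y,Y)=c|Y|^2$ along $W$ gives \eqref{lev2}.

Now let $Y_p\in E$ and write $Z=Z_Y$. At $p$ we have $bY\in\cQ$, so $\ell(Z)=0$. Thus $Z$ is orthogonal to $N$, $\C\bar z$ and $\C\bar\Phi$, and $D_ZN=-\lambda(bY+Z)$. Write $\approx$ for equality at $p$ up to a multiple of $|Y|^2$ whose coefficient does not depend on $Y$. Put $\delta=\la Z,\psi\bar cY\ra$. Since $Z\perp Y$, also $\la Z,\bar\psi cY\ra=-\delta$. By \eqref{lev2},
\[
\la Z,b(c\bar Y)\ra\approx\delta,\qquad \la Z,c\,\overline{bY}\ra\approx-\delta .
\]
Differentiating the identity $\la Z,bY\ra=(\psi\cdot\sigma)|Y|^2$ along $W$ gives
\begin{equation}\label{three}
\la Z,D_W(bY)\ra+\la[W,Z],bY\ra+\la D_ZW,bY\ra\approx0 .
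\end{equation}
We compute the three terms.

First, $D_W(bY)=(W\psi)\bar Y-(Wh)Y+b(c\bar Y)+bZ$. So the first term is $\approx\delta+\la bZ,Z\ra$.

Second, $\la d\Phi(X),X'\ra$ is symmetric in tangent vectors $X,X'$, and $d\Phi([W,Z])=-\lambda D_W(bY)-D_Z\Theta$. Hence
\[
\la[W,Z],bY\ra=\la D_W(bY),Z\ra+\lambda^{-1}\la D_Z\Theta,Z\ra .
\]
Up to vectors orthogonal to $Z$, we have $\lambda^{-1}D_Z\Theta=c\,\overline{bY}-h\,bY+bZ$. So the second term is $\approx2\la bZ,Z\ra$.

Third, $D_ZW=D_Zn+Z+c\bar Z+(Zc)\bar z+\lambda^2(bY+Z)$. By \eqref{bb}, the third term is $\approx\la D_Zn,bY\ra-\delta$. Choose $U$ with $d\Phi(U)=bn$. Using $q(n,Y)=\la n,Y\ra=0$, then \eqref{sym}, and then the derivative of $\la Y,bY\ra=0$ along $U$, we get
\[
\la D_Zn,bY\ra=-\la bn,D_ZY\ra=\lambda\la D_UY,bY\ra=\tfrac\lambda2\,(Uh-c\cdot U\psi)|Y|^2\approx0 .
\]
So \eqref{three} reads $3\la bZ,Z\ra\approx0$.
\end{proof}

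\section{Proof of Theorem \ref{main}}

\subsection{A nonzero principal curvature of large multiplicity}

\begin{theorem}\label{nonzero}
If a principal curvature $\lambda\neq0$ has multiplicity $k\geq\frac m2+4$, then $N$ is singular.
\end{theorem}

\begin{proof}
Suppose not. By analyticity, the union of the regular sets is dense in $\hat M$. On them $e=\dim E\geq k-3\geq\frac m2+1$, so all of Section 4 applies. By \eqref{bb} we have $f\geq h^2$.

\medskip
\noindent{\bf Case-i}: \emph{$f>h^2$ on some regular set.}

\smallskip
\emph{Step 1: a second principal curvature.} On $\cQ$ the operator $b$ has one positive and one negative eigenvalue, each of multiplicity $m-2$. By \eqref{bb}, the space $E\oplus bE$ is $b$-invariant. The form $\la b\,\cdot,\cdot\ra$ vanishes on $E$, so it has signature $(e,e)$ on $E\oplus bE$. On the orthogonal complement $\cQ'$ in $\cQ$ it has signature $(m-2-e,m-2-e)$.

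The form $\la Z_Y,bY_1\ra$ on $E$ is symmetric, so it equals $(\psi\cdot\sigma)\la Y,Y_1\ra$. Put $s=-(\psi\cdot\sigma)/(f-h^2)$. Then $Z'_Y=Z_Y+s\,bY$ is orthogonal to $E\oplus bE$. By \eqref{bb}, \eqref{lev2} and \eqref{lev3}, $\la bZ'_Y,Z'_Y\ra$ is a multiple of $|Y|^2$. In particular it is semidefinite.

We have $\ell(Z_Y)=0$ and $\la Z_Y,\lambda iz-\xi\ra=\la d\Phi(Z_Y),iz\ra=0$. So the single condition $\la Z_Y,iz\ra=0$ implies $Z'_Y\in\cQ'$. A semidefinite subspace of $\cQ'$ has dimension at most $m-2-e$. Therefore
\[
E'=\{Y\in E:Z_Y=-s\,bY\}\quad\text{satisfies}\quad \dim E'\geq(e-1)-(m-2-e)\geq3 .
\]
Shrink the open set so that $E'$ has constant rank. For $Y\in E'$ we have $s(\lambda-\hat S)bY=\lambda\,bY$. Hence $bE'\subset E_\mu$ for a principal curvature $\mu\neq\lambda$, and $s=\lambda/(\lambda-\mu)$ is constant.

\smallskip
\emph{Step 2: an algebraic relation.} Let $Y_1$ be a section of $E'$ such that $Y'=bY_1$ has unit length. A direct computation gives $q(Y',Y')=-c$. The linear map $E\to L/E'$, $Y\mapsto D_YY_1$, has a kernel, because $\dim L\leq e+2$. For a unit vector $Y$ in the kernel, $D_YY'=bD_YY_1\in E_\mu$. Put
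\[
\gamma=|c|^2,\qquad P=1+\lambda\mu,\qquad \beta=\frac{\lambda+\mu}{\lambda-\mu}=2s-1 .
\]
Then Lemma \ref{cartan} gives
\begin{equation}\label{weyl}
2\gamma=P+\beta h .
\end{equation}

\smallskip
\emph{Step 3: the differential equations.} Taking $Y\in E'$ in \eqref{lev2} gives $\sigma=-s(\psi-hc)$. Together with \eqref{Wpsi}, this yields
\begin{equation}\label{ode}
\begin{gathered}
Wc=2(1-\gamma)c-2s(\psi-hc),\qquad W\gamma=4(1-\gamma)(\gamma-sh),\\
\tfrac12Wh=(h+\lambda^2)h-(1+\lambda^2)\gamma+(1-\gamma)h-s(f-h^2).
\end{gathered}
\end{equation}
The derivative of \eqref{weyl} along $W$ is therefore
\begin{equation}\label{eql}
4(1-\gamma)(\gamma-sh)=\beta\big[(h+\lambda^2)h-(1+\lambda^2)\gamma+(1-\gamma)h-s(f-h^2)\big].
\end{equation}
If $\mu=0$, then $s=\beta=P=1$ and $2\gamma=1+h$. Now \eqref{eql} becomes $2(f-h^2)=-(1-h)(3-h+\lambda^2)$. This is impossible, since $|h|<1$.

So $\mu\neq0$, and Section 4.2 applies to $\mu$, with $c$ and $h$ replaced by $-c$ and $-h$. The corresponding operator $b+2h$ maps $bY$ to $(f-h^2)Y\in E_\lambda$. Hence the corresponding field $W'$ satisfies \eqref{ode} after the substitution
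\begin{equation}\label{subst}
(\lambda,c,h,s,\beta)\longmapsto(\mu,-c,-h,1-s,-\beta).
\end{equation}
The derivative of \eqref{weyl} along $W'$ is
\begin{equation}\label{eqm}
4(1-\gamma)\big(\gamma+(1-s)h\big)=\beta\big[(\mu^2-h)h+(1+\mu^2)\gamma+(1-\gamma)h+(1-s)(f-h^2)\big].
\end{equation}
Add $1-s$ times \eqref{eql} to $s$ times \eqref{eqm}. Since $(1-s)\lambda^2+s\mu^2=-\lambda\mu$ and $(1-s)\lambda^2-s\mu^2=-\lambda\mu\beta$, we get
\[
4\gamma(1-\gamma)=-(\beta h)^2+(2-P-\gamma)\beta h+\beta^2P\gamma .
\]
By \eqref{weyl} this is $2\gamma^2-(3+\beta^2)P\gamma+2P=0$. So $\gamma$ is locally constant.

If $\gamma\neq1$, then $W\gamma=W'\gamma=0$ gives $\gamma=sh=-(1-s)h$. Hence $h=0$ and $c=0$, which contradicts $Wc=-2s\psi\neq0$.

If $\gamma=1$, then $\beta h=1-\lambda\mu$. Here $\beta\neq0$, since otherwise $1+\lambda^2=0$. So $h$ is locally constant. Adding the equations $Wh=0$ and $W'h=0$, taken from \eqref{ode} and \eqref{subst}, gives
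\[
f-h^2=-(1-h)(1+h+\lambda^2)-(1+h)(1-h+\mu^2)<0 .
\]
Thus Case-i does not occur.

\medskip
\noindent{\bf Case-ii}: \emph{$f=h^2$ on every regular set.}

\smallskip
On a regular set we then have $|c|=1$ and $\psi=hc$, and $c\bar Y=Y$ for all $Y\in E$. In particular $k-3\leq m-2$, which forces $k\geq7$.

Put $v=\ell^*c$, so that $|v|^2=1-h^2$. For a unit section $Y$ of $E$, the vector $X=(D_YY)^\top$ is horizontal. By \eqref{W1}, $(\lambda-S)X=-v$ and $\la X,v\ra=\lambda(1-h)$. Hence $v\perp T_\lambda$, and
\[
\la X,Sv\ra=(1-h)(1+h+\lambda^2).
\]
Let $\delta_0$ be the least distance between two distinct principal curvatures. The component of $X$ orthogonal to $T_\lambda$ has length at most $1/\delta_0$. Since $c\cdot d\psi=-2\la\hat Sv,\cdot\ra$, we obtain
\begin{equation}\label{grad}
|c\cdot d\psi|\geq2\delta_0\lambda^2(1-h).
\end{equation}

Pass to limits. At every point of $\hat M$ there is a unit $c$ for which $\{Y\in T_\lambda:c\bar Y=Y\}$ has dimension at least $k-3$, $\psi=hc$ with $h$ real, and \eqref{grad} holds. The first property determines $c$, because $2(k-3)>k$. So $c$ and $h$ are continuous on all of $\hat M$.

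Let $\varepsilon>0$. Since $\hat M$ is complete, Ekeland's principle \cite{Ek} gives a point $p$ with
\[
h(p)\leq\inf h+\varepsilon,\qquad h\geq h(p)-\varepsilon\operatorname{dist}(p,\cdot).
\]
If $h(p)\neq0$, then $h=\pm|\psi|$ is smooth near $p$, and $dh=c\cdot d\psi$. If $h(p)=0$, then $c(p)\cdot\psi\geq-\varepsilon\operatorname{dist}(p,\cdot)$ near $p$. In both cases $|c\cdot d\psi|\leq\varepsilon$ at $p$. Letting $\varepsilon\to0$ in \eqref{grad} gives $\inf h=1$. So $N$ is $\fA$-principal, a contradiction.
\end{proof}

\subsection{The principal curvature zero}

\begin{theorem}\label{zero}
If $N$ is not everywhere $\fA$-principal, then $k=\dim T_0\leq4\log_2m+23$.
\end{theorem}

\begin{proof}
We may assume $k>23$. Identify $x+iy\in\C^{m+2}$ with the real $(m+2)\times2$ matrix $(x,y)$. A matrix of rank two defines a point of $Q^m$, namely its oriented column span. The preimage $\tilde M$ of $M$ is an immersed hypersurface of $\C^{m+2}$, invariant under right multiplication by $GL_2^+(\R)$.

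Along $\hat M$ the unit normal of $\tilde M$ is $N$. There its shape operator $\tilde S$ vanishes on $\R z\oplus E_0$, and the compression of $\tilde S$ to $TM$ is $S$. Choose $z\in\hat M$ at which the rank $r$ of $\tilde S$ is maximal and $f<1$. Then the matrix $N=(n_1,n_2)$ has rank two. The space $\cL=\ker\tilde S_z$ has dimension
\[
l=2m+3-r,\qquad k-2\leq l\leq k+4 .
\]

Near $z$, the Gauss map of $\tilde M$ is a submersion onto an $r$-dimensional submanifold $F$ of the unit sphere. Its fibre through $z$ is open in $\cL$, which is the normal space of $F$ at $N$. Let $A_\zeta$ be the shape operator of $F$ for $\zeta\in\cL$. At points $\zeta$ of the fibre,
\begin{equation}\label{dual}
\tilde S_\zeta|_{\cL}=0,\qquad A_\zeta\tilde S_\zeta=\mathrm{id}\ \text{ on }T_NF .
\end{equation}
By completeness and analyticity, the inclusion of the fibre into $\tilde M$ continues along every path of rank two matrices in $\cL$. The normal remains $N$, and \eqref{dual} remains valid.

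\smallskip
\emph{Step 1: matrices of rank one in $\cL$.} These lie in a one-parameter family of subspaces, which are the intersections of $\cL$ with $e^{i\theta}\R^{m+2}$. We claim that the dimension $l_1$ of each of them satisfies
\begin{equation}\label{l1}
2l_1\leq2k+7-l .
\end{equation}
After rotating $z=(x,y)$ we may take $\theta=0$, and we may assume $l_1\geq3$. Choose $(Y,0)\in\cL$ with $0\neq Y\perp x,y$. Put
\[
z_t=(x+tY,y),\qquad \varrho=\sqrt2\,|x+tY|,\qquad \Lambda=\operatorname{diag}(1/\varrho,1),
\]
and let $t\to\infty$. The point $z_t\Lambda$ lies in $\hat M$. Its normal is proportional to $N\Lambda^{-1}=(\varrho n_1,n_2)$, whose length is comparable to $\varrho$.

Let $\bar\Lambda:N^\perp/\cL\to N^\perp\Lambda/\cL\Lambda$ be the induced map. By \eqref{dual}, the inverse of the nondegenerate part of $\tilde S$ at $z_t\Lambda$ is
\[
B=|N\Lambda^{-1}|\;\bar\Lambda A_{z_t}\bar\Lambda^* .
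\]
On a fixed subspace $U$, the Jacobian of $\Lambda$ is comparable to $\varrho^{-\dim(U\cap\R^{m+2})}$. So $|\det\bar\Lambda|$ is comparable to $\varrho^{l_1-m-1}$. As $\det A_{z_t}$ is a nonzero polynomial in $t$, for some $C_1>0$ we get
\[
|\det B|\geq C_1\varrho^{\,r-2(m+1-l_1)}=C_1\varrho^{\,1-l+2l_1}.
\]
On the other hand $\|B\|=O(\varrho^2)$. Since $S$ is a compression of $\tilde S$, at least $2m-1-k$ singular values of $B$ are bounded. The remaining ones number at most $k+4-l$, so $|\det B|=O(\varrho^{2(k+4-l)})$. Comparing exponents gives \eqref{l1}.

\smallskip
\emph{Step 2: a space of invertible matrices.} By \eqref{l1}, the matrices of rank at most one form an algebraic cone in $\cL$ of codimension at least
\[
l-1-\tfrac12(2k+7-l)\geq\tfrac12(k-15)>2 .
\]
Its complement is connected, so by \eqref{dual} $A_\zeta$ is invertible for every $\zeta$ in the complement. A generic subspace of $\cL$ of dimension $\lceil\frac12(k-15)\rceil$ meets the cone only in $0$.

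By Adams' theorem \cite{A}, a linear space of real $r\times r$ matrices whose nonzero elements are invertible has dimension at most the Radon--Hurwitz number $\rho(r)\leq2\log_2r+2$. Here $r>0$ because $\hat S(iz)\neq0$, and $r\leq2m$. Hence $k\leq4\log_2(2m)+19$.
\end{proof}

\noindent{\bf Completion of the proof of Theorem \ref{main}.} By Theorems \ref{nonzero} and \ref{zero}, each of (a) and (b) implies that $N$ is singular. The conclusion follows from Theorem \ref{sing}, whose proof below does not use this section. \qed

\section{Proof of Theorem \ref{sing} and the corollaries}

Let $N$ be singular. By connectedness it is everywhere $\fA$-principal or everywhere $\fA$-isotropic.

Let $U$ be a section of $TM\cap\ker\bar R_N$, and put $C_U=\bar R(\cdot,U)N$. We have $SU=0$ by Theorem \ref{loo}, and $\bar R(U,N)=0$. Differentiating $\bar R(U,N)N=0$ gives $\bar R_N\nabla_XU=-C_USX$. The Codazzi equation then gives
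\begin{equation}\label{ric}
\nabla_US=S\bar R_N^{-1}C_US+C_U .
\end{equation}
If $\pi_\lambda$ is the orthogonal projection onto $T_\lambda$, then $\pi_\lambda(\nabla_US)\pi_\lambda=0$.

\subsection{The $\fA$-principal case}
Let $AN=N$ and $\mathcal H=\{Y\in TM:AY=Y\}$. By \eqref{curv}, $\bar R_N$ is $0$ on $J\mathcal H$ and $2$ on $\R\xi\oplus\mathcal H$. Moreover $C_{JY}=2(\xi\otimes Y+Y\otimes\xi)$ for $Y\in\mathcal H$. So \eqref{ric} gives
\[
(\lambda^2+2)(\pi_\lambda\xi\otimes\pi_\lambda Y+\pi_\lambda Y\otimes\pi_\lambda\xi)=0 .
\]
If $\pi_\lambda\xi\neq0$ for some $\lambda\neq0$, then $T_\lambda$ is orthogonal to $\mathcal H\oplus J\mathcal H$, so $T_\lambda=\R\xi$. Otherwise $S\xi=0$. Thus $M$ is Hopf, and Theorem \ref{loo} gives case (1).

\subsection{The $\fA$-isotropic case}
Let $A\in\fA$ and $U=AN$. By \eqref{curv}, $C_U$ is the operator $A'$ that equals $A$ on $\cQ$ and vanishes on $\cQ^\perp$. Also $\bar R_N=1$ on $\cQ$. So $\nabla_US=SA'S+A'$, and $\pi_\lambda A'\pi_\lambda=0$ for all $\lambda$. As $S$ vanishes on $\C\bar N$, it follows that
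\begin{equation}\label{trace}
\tr(AS)=0\quad\text{for all }A\in\fA .
\end{equation}
Here $S$ is extended by $SN=0$.

\smallskip
\emph{Step 1: the parallel hypersurfaces.} The following determinant argument is related to the Jacobi determinants used in \cite{LTaY}. Let $T$ be the restriction of $S$ to $\cQ\oplus\R\xi$. Put
\[
p(w)=\det(w-T),\qquad \kappa(w)=\la(w-T)^{-1}\xi,\xi\ra .
\]
The geodesic in the direction $U$ lies in $M$, and $N$ is parallel along it. Transport $A$ along it in parallel. In a parallel frame $T'=TA'T+A'$, so for small $t$ we have $T(t)=Y(t)X(t)^{-1}$, where
\[
X(t)=\cos(tA')-\sin(tA')T(0),\qquad Y(t)=\sin(tA')+\cos(tA')T(0).
\]
Since $\tr A'=0$, the number $\det(X+iY)=\det X\det(1+iT)$ is constant. Thus $\det X=1$, and $\det(wX-Y)=p(w)$ for all $t$ by analyticity. Taking $t=\pi/2$ and replacing $w$ by $-1/w$, we get
\[
p(-1/w)=(-1)^mw^{4-2m}p(w)\big[1-(w+w^{-1})\kappa(w)\big].
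\]
So $\kappa$ is determined by $p$, and it is constant on $M$.

The space $\cP=\cQ\oplus\R\xi\oplus\R iz$ is $\hat S$-invariant, and on it
\[
\det(w-\hat S)=p(w)(w-\kappa(w)),\qquad \la(w-\hat S)^{-1}iz,iz\ra=(w-\kappa(w))^{-1}.
\]
Hence the distinct eigenvalues $\cot\theta_j$ of $\hat S|_{\cP}$ and their multiplicities $m_j$ are constant. So are the lengths of the components of $iz$ in the eigenspaces $\hat E_j$.

The parallel hypersurface $M_r$ lifts to $z_r=\cos r\,z+\sin r\,N$. Its normal $N_r=-\sin r\,z+\cos r\,N$ is $\fA$-isotropic. The lifted shape operator is $\cot(\theta_j-r)$ on $\hat E_j$ and $0$ on $\C\bar N_r$. Also $iz_r=(\cos r-\sin r\,\hat S)iz$ has components of constant length. So $M_r$ has constant principal curvatures for small $r$. In particular it satisfies \eqref{trace}, and its mean curvature is $H(r)=\sum m_j\cot(\theta_j-r)$.

\smallskip
\emph{Step 2: real spheres.} Regard $r$ as a function near a point of $M$. For a unit vector $y$, the map $x\mapsto[x+iy]$ from the unit sphere $\mathbb S^m\subset y^\perp$ to $Q^m$ is totally geodesic and multiplies lengths by $1/\sqrt2$. Its tangent spaces are the $1$-eigenspaces of almost product structures. By isotropy and \eqref{trace}, on $\mathbb S^m$ we have
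\[
|\nabla(2r)|=1,\qquad \Delta(2r)=-\tfrac12H(r).
\]
So $2r$ is the distance function of an isoparametric family in $\mathbb S^m$.

We use the following results of M\"unzner and Cartan (see \cite{Mu} and \cite[Chapter 3]{CR}). Let $\vartheta$ be the distance from a piece of an isoparametric hypersurface of $\mathbb S^m$ with $\nu$ distinct principal curvatures.
\begin{itemize}
\item We have $\nu\in\{1,2,3,4,6\}$. The principal curvatures are $\cot(\vartheta_1+(j-1)\pi/\nu)$, with alternating multiplicities. The multiplicities are all equal unless $\nu=2$ or $4$.
\item The function $\cos\nu(\vartheta_1-\vartheta)$ extends to a homogeneous polynomial of degree $\nu$ that solves the Cartan--M\"unzner equations.
\item If $\nu=3$, the multiplicity is $1$, $2$, $4$ or $8$. For multiplicity $1$ the polynomial is unique up to congruence, and its stabilizer is the irreducible $SO_3\subset SO_5$.
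\end{itemize}
Compare the poles of $H$ with those of the mean curvature in $\mathbb S^m$, using $2\cot2u=\cot u+\cot(u+\frac\pi2)$. We see that $\nu$ does not depend on $y$, and that
\[
\theta_j=\theta_1+\frac{(j-1)\pi}{2\nu}\quad(1\leq j\leq2\nu),\qquad m_{j+2}=m_j,\qquad \nu(m_1+m_2)=2(m-1).
\]
Here $m_1,m_2$ are also the multiplicities in $\mathbb S^m$.

Define $G(x,y)=|x\wedge y|^\nu\cos2\nu(\theta_1-r)$, where $r$ is evaluated at the oriented span of $x,y$. This function is a polynomial of degree $\nu$ in $x$ and in $y$ separately, so it is a polynomial. By analytic continuation, $G(y,x)=(-1)^\nu G(x,y)$, and $G(\cdot,y)|_{y^\perp}$ is a Cartan--M\"unzner polynomial for every unit vector $y$.

\smallskip
\emph{Step 3: $m$ is even and $\nu\leq2$.} The orthonormal pairs $(x,y)$ with $G(x,y)=0$ form a bundle over $\mathbb S^{m+1}\ni y$ with compact fibres of dimension $m-1$. By the Wang sequence, the pullback is injective on $H^{m+1}(\mathbb S^{m+1};\mathbb Q)$. The pullback of $T\mathbb S^{m+1}$ has the nowhere vanishing section $x$. So $\mathbb S^{m+1}$ has zero Euler class, and $m$ is even.

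As $m-1=\nu(m_1+m_2)/2$ is odd, the cases $\nu=4,6$ are excluded, and $\nu=3$ forces $m=4$. In that case $T\mathbb S^5$ reduces to the irreducible $SO_3\subset SO_5$. This inclusion has Dynkin index $10$, so it is multiplication by $10$ on $\pi_3$. The group $\pi_4(SO_3)$ is generated by the composition of a generator of $\pi_3(SO_3)$ with an element of order two. Hence the inclusion is zero on $\pi_4$, and $\mathbb S^5$ would be parallelizable. This is false.

If $\nu=1$, then $G(x,y)=\la Ix,y\ra$ for an orthogonal complex structure $I$ on $\R^{m+2}$. By Example \ref{E2}, this is case (2).

\smallskip
\emph{Step 4: the case $\nu=2$.} Here $m_1+m_2=m-1$ is odd, and after shifting the indices we may assume that $m_2$ is even. The quadratic form $G(\cdot,y)$ splits $y^\perp$ into its $(\pm1)$-eigenspaces $V_y^\pm$, with $\dim V_y^-=m_1+1$ and $\dim V_y^+=m_2+1\geq3$.

As Wang \cite{W} did in complex projective space, we examine the action of $J$ on the focal normal spaces. The map $z\mapsto[z_{\theta_j}]$ has constant rank. The normal space of its image is $\hat E_j\oplus\R N_{\theta_j}$, and along a fibre $N_{\theta_j}$ fills an open subset of the unit normal sphere. The normal component of
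\[
JN_{\theta_j}=-(\sin\theta_j+\cos\theta_j\,\hat S)iz
\]
is $-1/\sin\theta_j$ times the $\hat E_j$-component of $iz$. Its squared length is thus a constant $w_j\leq1$. So the compression of $J$ to the normal space is a skew operator with square $-w_j$. For even $j$ the normal space has odd dimension, and therefore $w_2=w_4=0$.

It follows that $iz\in\hat E_1\oplus\hat E_3$. So the span of $iz$ and $\xi=\hat S(iz)$ is $\hat S$-invariant, and $M$ is Hopf. From
\[
1=|iz|^2=w_1\sin^2\theta_1+w_3\cos^2\theta_1
\]
we get $w_1=w_3=1$.

The image of $z\mapsto[z_{\theta_1}]$ is open in the submanifold $\{[x+iy]:x\in V_y^+\}$, because both have codimension $m_1+1$. Its normal space $\mathcal W$ at $[x+iy]$ is complex and consists of $\fA$-isotropic vectors. It is orthogonal to $V_y^+$ and to $iV_x^+$. The maps $\operatorname{Re}$ and $\operatorname{Im}$ are injective on $\mathcal W$ by isotropy, so $\operatorname{Re}\mathcal W=V_y^-$ and $\operatorname{Im}\mathcal W=V_x^-$. Since $i\mathcal W=\mathcal W$, we get $V_x^-=V_y^-$. By analyticity this holds for all orthonormal pairs with $x\in V_y^+$.

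Put $\mathcal A_y=(V_y^-)^\perp$. Then $\mathcal A_x=\mathcal A_y$ for every unit vector $x\in\mathcal A_y$, as one sees by passing through a vector of $\mathcal A_y$ orthogonal to both $x$ and $y$. So the spaces $\mathcal A_y$ define a fibration of $\mathbb S^{m+1}$ by great spheres of dimension at least three.

For unit vectors $x,y$, the squared distance from $x$ to $\mathcal A_y$ is $\frac12(|x\wedge y|^2-G(x,y))$. This is symmetric in $x,y$, so it does not change when $x$ moves in its fibre. Thus the fibres are parallel. By a theorem going back to Wong and Wolf (see \cite{GWZ}), every fibration of a round sphere by parallel great spheres is congruent to a Hopf fibration. Since $M$ lies in a regular level set of $G$, Example \ref{E2} gives case (3) or (4).

This proves Theorem \ref{sing}. \qed

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{char}]
One implication is Theorem \ref{main}. For the other, let $m\geq15$. By \cite{Ko} and Section 3, a homogeneous hypersurface has a nonzero principal curvature of multiplicity $m-1$, $m-2$ or $m-4$. The last two occur only for even $m$, so this multiplicity is at least $\frac m2+4$.
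\end{proof}

\begin{proof}[Proof of Corollary \ref{takagi}]
If neither (a) nor (b) holds, then
\[
2m-1\leq\tfrac32(m+7)+4\log_2m+23,
\]
which is false for $m\geq128$. So Theorem \ref{main} applies. Case (3) has five distinct nonzero principal curvatures, and case (4) has $m=14$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hopf}]
The function $\la S\xi,\xi\ra$ is a principal curvature, so it is constant. By Theorem \ref{loo} the normal is singular, and Theorem \ref{sing} applies.
\end{proof}

\end{document}
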